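\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbf A}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\tpi}{{\tilde\pi}}
\newcommand{\tph}{{\tilde\varphi}}
\newcommand{\tW}{\tilde W}
\newcommand{\tL}{\tilde L}
\newcommand{\tn}{\tilde n}
\newcommand{\ua}{\underline{a}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Waldspurger's formula]{Waldspurger's formula from the adjointness of theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Baruch and Mao, which expresses the central $L$-value of a cuspidal representation of $PGL_2$ through the Fourier coefficients of the representation and of its theta lift to $\widetilde{SL}_2$. The proof works over any number field and allows any ramification. We view the integral of the theta kernel against two cusp forms as a distribution in one variable, and compute its density at the origin in two ways. No trace formula, Bessel identity, Rallis inner product formula or estimate of matrix coefficients is used.
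\end{abstract}
\maketitle

\section{Introduction}

In this paper we give a short proof of the adelic form of Waldspurger's formula found by Baruch and Mao \cite[Theorem 4.1]{BM3}. For a cuspidal representation $\pi$ of $PGL_2$ with theta lift $\tpi$ on $\widetilde{SL}_2$, it reads
\begin{equation}\label{E:intro}
d_\pi^2\,L^S(\pi,1/2)=d_\tpi^2 .
\end{equation}
Here $S$ is a finite set of places, and $d_\pi$, $d_\tpi$ are absolute values of normalized Fourier coefficients. The precise statement is Theorem~\ref{T:main}.

In outline, the theta lifts in the two directions give two distributions $I$ and $J$ on $\prod_{v\in S}F_v$. The lifts are adjoint, so $d_\tpi^2 I=d_\pi^2 J$. A change of variable shows that $I$ and $J$ have continuous densities $i$ and $j$, with
$$i(0)=\Lambda,\qquad j(0)=L^S(\pi,1/2)\,\Lambda .$$
The integral $\Lambda$ is the same in both equations. We arrange that it is nonzero and cancel it, without ever evaluating it.

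\subsection{The classical formula}

The relation between Fourier coefficients of half integral weight forms and central $L$-values was discovered by Waldspurger \cite{W2}. Explicit versions are due to Kohnen and Zagier \cite{KZ}, Kohnen \cite{K}, and Katok and Sarnak \cite{KS}, among others. The idea of playing the Shimura lift against its adjoint, the Shintani lift, comes from these papers; see \cite{St} for a recent use. They work over $\mathbb Q$ with particular vectors and a particular kernel, for which both lifts can be computed completely.

\subsection{The adelic formula and its known proofs}

Baruch and Mao proved (\ref{E:intro}) over totally real fields. They combined Jacquet's relative trace formula \cite{J} with the local Bessel identities of \cite{BM1,BM2}. Chai and Qi \cite{CQ1,CQ2} supplied the Bessel identity over $\mathbb C$ and so obtained all number fields. Lapid and Mao \cite{LM} treated metaplectic groups of any rank by descent, under restrictions at the archimedean places.

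The simplest general proof known to us, and the closest to ours, is that of Qiu \cite{Q}. He proves an equivalent Whittaker period formula over any number field by means of the theta lift from $\widetilde{SL}_2$ to $PGL_2$. His global inputs are the inner product formula for this lift and the Whittaker period formula for $PGL_2$. His local identity rests on regularized integrals of matrix coefficients, asymptotic estimates for matrix coefficients and Whittaker functions, and an isometry theorem for the quadratic Fourier transform. Gan and Wan \cite{GW} obtain related period identities from the Plancherel decomposition of the Weil representation.

\subsection{The role of the test vectors}

We return to the classical adjointness argument, which makes an inner product formula unnecessary. The constants in (\ref{E:intro}) do not depend on a choice of vectors, so we may use vectors that are compactly supported in the Kirillov models. This removes the need for asymptotic estimates. We then restrict to the upper triangular matrices inside the three dimensional quadratic space. There both lifts involve only the Borel subgroups, whose action in the Kirillov models is elementary. The action of the Weyl element, which is the source of the Bessel functions, is never computed, and all places of $S$ are handled at once. This step, carried out in \S\ref{S:local}, is the one we have not seen elsewhere.

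Besides the definitions needed to state the theorem, we use the standard formulas for the Weil representation, Hecke's integral for $L(\pi,s)$, and Waldspurger's qualitative result that the two theta lifts are inverse to each other on representations (Theorem~\ref{T:W}).

\medskip
{\bf Structure of the paper}:

In \S\ref{S:constants} we recall the two constants and choose the test vectors. The theta lifts are introduced in \S\ref{S:theta}, and the theorem is stated in \S\ref{S:main}. In \S\ref{S:global} we unfold the Whittaker functions of the two lifts. The densities of $I$ and $J$ are found in \S\ref{S:local}, and the proof is completed in \S\ref{S:proof}.

\medskip
{\bf Notations and background}:

Throughout, $F$ is a number field with adeles $\A$, and $\psi$ is a nontrivial character of $\A/F$. Put $\psi^D(x)=\psi(Dx)$. Let $G=PGL_2$, with diagonal torus $T$, and let $G'$ be the metaplectic double cover of $SL_2$. Put
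$$n(x)=\smat{1}{x}{0}{1},\quad \bar n(x)=\smat{1}{0}{x}{1},\quad \ua=\smat{a}{0}{0}{1},\quad t(b)=\smat{b}{0}{0}{b^{-1}},$$
and $N=\{n(x)\}$. We write $\tn(x)$ for the canonical lift of $n(x)$ to $G'$, and $t(b)$ also for either lift of $t(b)$. A genuine function times the conjugate of another is a function on $SL_2$, so the choice of lift will not matter.

The finite set $S$ always contains the archimedean places, the places over $2$, and the places where the conductor of $\psi_v$ is not the ring of integers $\oo_v$. Let $F_S=\prod_{v\in S}F_v$ and $|\cdot|=\prod_{v\in S}|\cdot|_v$. The product formula gives $|2|=1$, which we use freely. Additive measures are self dual for $\psi$, and $\hat f(r)=\int f(y)\psi(ry)\,dy$. On $F_S^*$ we take $d^*a=da/|a|$. On $G(F_S)$ and $SL_2(F_S)$ we take
\begin{equation}\label{E:measures}
\begin{aligned}
dh&=d^*a\,dc\,du &&\text{for } h=\ua\,\bar n(c)\,n(u),\\
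dg&=|b|^{-2}dx\,d^*b\,dc &&\text{for } g=n(x)\,t(b)\,\bar n(c).
\end{aligned}
\end{equation}
In terms of the bottom row $(p,r)=(c/b,1/b)$ of $g$, the measure on $N(F_S)\backslash SL_2(F_S)$ is $dp\,dr$. For $v\notin S$ the groups $\oo_v^*$, $G(\oo_v)$ and $SL_2(\oo_v)$ have volume $1$. Petersson products $(\,,\,)$ are integrals over $[G]=G(F)\backslash G(\A)$ and $[SL_2]=SL_2(F)\backslash SL_2(\A)$.

Multiplying the two global measures by the same constant does not affect (\ref{E:intro}). Ours are both $\zeta_F^S(2)$ times the Tamagawa measures. At each place, those of \cite{BM3} differ from ours by a factor which is the same for the two groups.

For an irreducible cuspidal representation $\pi$ of $G(\A)$, let $V_\pi$ be its space of smooth vectors, and $V_\pi^S$ the subspace fixed by $G(\oo_v)$ for all $v\notin S$. For a genuine $\tpi$ on $G'(\A)$ we define $V_\tpi$ and $V^S_\tpi$ likewise, using the splitting of the cover over $SL_2(\oo_v)$. These cusp forms are rapidly decreasing. Whittaker functionals are understood to be continuous.

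\section{The two constants}\label{S:constants}

We recall the definitions from \cite[\S2]{BM3} and \cite[\S2]{CQ1}. The representations $\pi$ and $\tpi$ are assumed to be unramified outside $S$.

\subsection{The constant of $\pi$}

For $\varphi\in V_\pi$ put $W_\varphi(h)=\int_{\A/F}\varphi(n(u)h)\psi(-u)\,du$. On $V_\pi^S$ the functional $W_\varphi(e)$ is nonzero, and by local uniqueness it is a product $\prod_{v\in S}L_v(\varphi_v)$ of Whittaker functionals. Give $\pi_v$ the invariant norm
$$\|\varphi_v\|^2=\int_{F_v^*}|L_v(\pi_v(\ua)\varphi_v)|^2\,\frac{da}{|a|_v}.$$
The constant is
\begin{equation}\label{E:d1}
d_\pi=d_\pi(S,\psi)=\frac{|W_\varphi(e)|}{\|\varphi\|}\prod_{v\in S}\frac{\|\varphi_v\|}{|L_v(\varphi_v)|},
\end{equation}
where $\varphi\in V_\pi^S$ is any pure tensor with $W_\varphi(e)\ne0$. It depends neither on $\varphi$ nor on the scaling of the $L_v$.

\subsection{The constant of $\tpi$}

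Put $\tW_\tph(g)=\int_{\A/F}\tph(\tn(x)g)\psi(-x)\,dx$. Suppose that
\begin{equation}\label{E:generic}
\tW_\tph(e)\neq0\quad\text{for some }\tph\in V_\tpi^S.
\end{equation}
(We check this in \S\ref{S:proof} for the representation we need.) Factor $\tW_\tph(e)=\prod_{v\in S}\tL_v(\tph_v)$ on $V_\tpi^S$. The invariant norm on $\tpi_v$ is normalized to have the form
$$\|\tph_v\|^2=\frac{|2|_v}{2}\sum_{\delta}\int_{F_v^*}|\tL_v^\delta(\tpi_v(t(b))\tph_v)|^2\,\frac{db}{|b|_v}.$$
Here $\delta$ runs over representatives of $F_v^*/F_v^{*2}$ including $1$, each $\tL_v^\delta$ is a possibly zero $\psi_v^\delta$-Whittaker functional, and $\tL_v^1=\tL_v$. The constant is
\begin{equation}\label{E:d2}
d_\tpi=d_\tpi(S,\psi)=\frac{|\tW_\tph(e)|}{\|\tph\|}\prod_{v\in S}\frac{\|\tph_v\|}{|\tL_v(\tph_v)|}.
\end{equation}
The constants for $\psi^D$ are defined in the same way.

\subsection{Choice of test vectors}

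With our factorizations, (\ref{E:d1}) and (\ref{E:d2}) say that $d_\pi\|\varphi\|=\prod_{v\in S}\|\varphi_v\|$ and $d_\tpi\|\tph\|=\prod_{v\in S}\|\tph_v\|$. Polarizing, we get on $V_\pi^S$ and $V_\tpi^S$
\begin{align}
d_\pi^2\,(\varphi,\varphi')&=\int_{F_S^*}W_\varphi(\ua)\overline{W_{\varphi'}(\ua)}\,d^*a,\label{E:K1}\\
d_\tpi^2\,(\tph',\tph)&=2^{-\#S}\sum_{\delta\in F_S^*/F_S^{*2}}\int_{F_S^*}\tL^\delta(\tpi(t(b))\tph')\,\overline{\tL^\delta(\tpi(t(b))\tph)}\,d^*b,\label{E:K2}
\end{align}
where $\tL^\delta=\otimes_{v\in S}\tL_v^{\delta_v}$, so that $\tL^1(\tph)=\tW_\tph(e)$. These identities pass from finite sums of pure tensors to all smooth vectors: along a convergent sequence of such sums, the functions on the right converge both pointwise and in $L^2$.

Fix a compact neighborhood $U$ of $1$ in $F_S^*$, so small that
\begin{equation}\label{E:U}
U+U\subset F_S^*.
\end{equation}
The next lemma is the usual way of cutting off a function in a Kirillov model (compare \cite[\S2]{JL}).

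\begin{lemma}\label{L:test}
(1) There is $\varphi\in V_\pi^S$ such that $W_\varphi(e)=1$ and $a\mapsto W_\varphi(\ua)$ is nonnegative and compactly supported on $F_S^*$.

(2) If (\ref{E:generic}) holds, there is $\tph\in V_\tpi^S$ such that $\tW_\tph(e)=1$ and
\begin{equation}\label{E:K3}
d_\tpi^2\,(\tph',\tph)=\int_U\tW_{\tph'}(t(b))\overline{\tW_\tph(t(b))}\,d^*b\qquad\text{for all }\tph'\in V_\tpi^S.
\end{equation}
\end{lemma}

\begin{proof}
(1) Start from $\varphi_0\in V_\pi^S$ with $W_{\varphi_0}(e)=1$. For a Schwartz function $\eta$ on $F_S$, the vector $\varphi=\int\eta(x)\pi(n(x))\varphi_0\,dx$ lies in $V_\pi^S$, and $W_\varphi(\ua)=\hat\eta(a)W_{\varphi_0}(\ua)$. Take $\hat\eta(a)=\rho(a)\overline{W_{\varphi_0}(\ua)}$, where $\rho\in C_c^\infty(F_S^*)$ is nonnegative and $\rho(1)=1$.

(2) Start from $\tph_0\in V_\tpi^S$ with $\tW_{\tph_0}(e)=1$, and put $\tph=\int\eta(x)\tpi(\tn(x))\tph_0\,dx$. This time let $\hat\eta$ be supported in the neighborhood $\{b^2:b\in U\}$ of $1$, with $\hat\eta(1)=1$. Then
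$$\tL^\delta(\tpi(t(b))\tph)=\hat\eta(\delta b^2)\,\tL^\delta(\tpi(t(b))\tph_0).$$
This vanishes unless $\delta=1$ and $b\in\varepsilon U$ for some $\varepsilon\in\{\pm1\}^S$. By (\ref{E:U}) the $2^{\#S}$ sets $\varepsilon U$ are disjoint. They contribute equally to (\ref{E:K2}), because $t(\varepsilon)$ is central and acts by a scalar of absolute value $1$.
\end{proof}

\section{The theta correspondence}\label{S:theta}

Let $M$ be the space of matrices $X=\smat{x}{y}{z}{-x}$, written $(x,y,z)$, with the quadratic form $Q(X)=-\det X=x^2+yz$. Let $\omega$ be the Weil representation of $G'(\A)\times G(\A)$ on $\Sch(M(\A))$ attached to $Q$ and $\psi$. Let $\omega_1$ be that of $G'(\A)$ on $\Sch(\A)$ attached to $x^2$ and $\psi$. We recall the standard formulas \cite{We,W1}, valid locally and globally:
\begin{gather*}
\omega(h)\Phi(X)=\Phi(h^{-1}Xh)\qquad(h\in G),\\
\omega(\tn(u))\Phi(X)=\psi(uQ(X))\Phi(X),\qquad \omega(t(b))\Phi(X)=\gamma(b)|b|^{3/2}\Phi(bX),\\
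\omega_1(\tn(u))f(x)=\psi(ux^2)f(x),\qquad \omega_1(t(b))f(x)=\gamma(b)|b|^{1/2}f(bx).
\end{gather*}
The factor $\gamma(b)$ has absolute value $1$. It is the same for $\omega$ and $\omega_1$, since $yz$ is a hyperbolic plane. The partial Fourier transform
$$\Phi^\wedge(x;z,r)=\int\Phi(x,y,z)\psi(ry)\,dy$$
satisfies, for $g\in G'$ and a row vector $\xi=(z,r)$,
\begin{equation}\label{E:mixed}
(\omega(g)\Phi)^\wedge(\,\cdot\,;\xi)=\omega_1(g)\,\Phi^\wedge(\,\cdot\,;\xi g).
\end{equation}
The functional $f\mapsto\sum_{x\in F}f(x)$ is invariant under $\omega_1(SL_2(F))$.

The theta kernel is $\theta_\Phi(g,h)=\sum_{X\in M(F)}\omega(g,h)\Phi(X)$. It has moderate growth, as does the sum of the absolute values of its terms. For cusp forms $\varphi$ on $G$ and $\tph$ on $G'$ put
$$\theta_\Phi\varphi(g)=\int_{[G]}\theta_\Phi(g,h)\varphi(h)\,dh,\qquad
\theta^*_\Phi\tph(h)=\int_{[SL_2]}\overline{\theta_\Phi(g,h)}\,\tph(g)\,dg.$$
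By Fubini's theorem,
\begin{equation}\label{E:adjoint}
(\theta_\Phi\varphi,\tph)=(\varphi,\theta_\Phi^*\tph).
\end{equation}

\begin{theorem}[Waldspurger \cite{W1,W3}; see also \cite{PS}]\label{T:W}
Let $\pi$ be an irreducible cuspidal representation of $G(\A)$ with $L(\pi,1/2)\neq0$. The functions $\theta_\Phi\varphi$, for $\Phi\in\Sch(M(\A))$ and $\varphi\in V_\pi$, generate a nonzero irreducible cuspidal representation $\tpi=\Theta(\pi,\psi)$ of $G'(\A)$. The lift of $\tpi$ back to $G$ is $\pi$; in particular $\theta^*_\Phi\tph\in V_\pi$ for all $\Phi$ and all $\tph\in V_\tpi$.
\end{theorem}

The statement for smooth vectors follows from the one for $K$-finite vectors by continuity of the lifts. The theorem says only in which spaces the lifts lie, and gives no information about their norms.

From now on $\Phi\in\Sch(M(F_S))$, and we extend it to $M(\A)$ by the characteristic functions of $M(\oo_v)$, $v\notin S$. These are fixed by $SL_2(\oo_v)\times G(\oo_v)$. Hence $\theta_\Phi\varphi\in V_\tpi^S$ and $\theta_\Phi^*\tph\in V_\pi^S$.

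\section{Statement of the main result}\label{S:main}

\begin{theorem}\label{T:main}
Let $F$ be a number field, $D\in F^*$, and $\pi$ an irreducible cuspidal automorphic representation of $PGL_2(\A)$ with $L(\pi,1/2)\ne0$. Put $\tpi=\Theta(\pi,\psi^D)$. Suppose that the finite set $S$ contains the archimedean places and the places over $2$, and that $\psi$, $\psi^D$, $\pi$ and $\tpi$ are unramified outside $S$. Then
\begin{equation}\label{E:main}
d_\pi(S,\psi)^2\,L^S(\pi,1/2)=d_\tpi(S,\psi^D)^2,
\end{equation}
where $L^S$ is the $L$-function with the factors at $S$ removed.
\end{theorem}

\begin{remark}
For totally real $F$ this is \cite[Theorem 4.1]{BM3}, and for general $F$ it is \cite[Theorem 1.1]{CQ1}. Baruch and Mao deduce from it their formulas for quadratic twists, their extension of the Kohnen--Zagier formula, and the equivalence between the Ramanujan and Lindel\"of bounds. Those deductions make no further use of the trace formula or the Bessel identities, and we do not repeat them.
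\end{remark}

\section{Whittaker functions of the two lifts}\label{S:global}

The two unfoldings below go back to Shintani \cite{Sh} and Niwa \cite{N}, and in adelic form to Waldspurger \cite{W1}. We include the proofs, since we need the exact constants.

\subsection{The lift to $G'$}

Put $X_0=(1,0,0)\in M(F)$ and $Z(\varphi)=\int_{\A^*/F^*}\varphi(\ua)\,d^*a$.

\begin{proposition}\label{P:up}
For $\varphi\in V_\pi^S$ and $g\in G'(F_S)$,
$$\tW_{\theta_\Phi\varphi}(g)=\int_{T(F_S)\backslash G(F_S)}\omega(g)\Phi(h^{-1}X_0h)\,Z(\pi(h)\varphi)\,dh.$$
\end{proposition}

\begin{proof}
Taking the $\psi$-coefficient of the theta kernel in $g$ keeps the terms with $Q(X)=1$. These $X$ have eigenvalues $\pm1$, so they form the $G(F)$-orbit of $X_0$, whose stabilizer is $T(F)$. Unfolding gives the stated integral, taken over $T(\A)\backslash G(\A)$.

Let $v\notin S$. If $X=h_v^{-1}X_0h_v$ is integral, the idempotents $(1\pm X)/2$ split $\oo_v^2$ into two lines. Then $X$ is conjugate to $X_0$ under $G(\oo_v)$, that is, $h_v\in T(F_v)G(\oo_v)$. This set has volume $1$ modulo $T(F_v)$, and the integrand is right $G(\oo_v)$-invariant. So the places outside $S$ may be dropped.
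\end{proof}

The $L$-value enters only through Hecke's integral. Let $\varphi\in V_\pi^S$ be such that $W_\varphi(\ua)$ is compactly supported on $F_S^*$. For large $\operatorname{Re}s$, the Fourier expansion of $\varphi$ and the unramified computation of \cite{JL} give
$$\int_{\A^*/F^*}\varphi(\ua)|a|_\A^{s-1/2}d^*a=L^S(\pi,s)\int_{F_S^*}W_\varphi(\ua)|a|^{s-1/2}d^*a.$$
Both sides are entire. Putting $s=1/2$ and replacing $\varphi$ by $\pi(n(u))\varphi$, we obtain
\begin{equation}\label{E:Hecke}
Z(\pi(n(u))\varphi)=L^S(\pi,1/2)\int_{F_S^*}W_\varphi(\ua)\psi(au)\,d^*a\qquad(u\in F_S).
\end{equation}

\subsection{The lift to $G$}

\begin{proposition}\label{P:down}
For $\tph\in V_\tpi^S$ and $h\in G(F_S)$,
$$\overline{W_{\theta_\Phi^*\tph}(h)}=\int_{N(F_S)\backslash SL_2(F_S)}(\omega(g,h)\Phi)^\wedge(1;0,\tfrac12)\,\overline{\tW_\tph(g)}\,dg.$$
\end{proposition}

\begin{proof}
Poisson summation in $y$ gives $\theta_\Phi(g,h)=\sum_{x\in F}\sum_{\xi\in F^2}(\omega(g,h)\Phi)^\wedge(x;\xi)$. Each $\xi\ne0$ is $(0,\frac12)\sigma$ for a unique $\sigma\in N(F)\backslash SL_2(F)$. By (\ref{E:mixed}) and the invariance of the sum over $x$,
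$$\theta_\Phi(g,h)=\sum_{x}(\omega(g,h)\Phi)^\wedge(x;0,0)+\sum_\sigma\sum_{x}(\omega(\sigma g,h)\Phi)^\wedge(x;0,\tfrac12).$$
We have $n(u)^{-1}(x,y,0)n(u)=(x,y+2xu,0)$. So replacing $h$ by $n(u)h$ leaves the first sum unchanged, and multiplies the terms of the second by $\psi(-xu)$. Therefore
$$\int_{\A/F}\theta_\Phi(g,n(u)h)\psi(u)\,du=\sum_\sigma(\omega(\sigma g,h)\Phi)^\wedge(1;0,\tfrac12).$$
The sum of the absolute values on the right is at most the maximum, over $u$ in a compact set, of $\sum_{x,\xi}|(\omega(g,n(u)h)\Phi)^\wedge(x;\xi)|$. This has moderate growth in $g$, so we may integrate against $\overline{\tph(g)}$ and unfold. The function $(\omega(g,h)\Phi)^\wedge(1;0,\frac12)$ of $g$ transforms on the left under $N(\A)$ by $\psi$. We obtain the stated integral, taken over $N(\A)\backslash SL_2(\A)$.

Let $v\notin S$ and write $g_v=n(x)t(b)k$ with $k\in SL_2(\oo_v)$. By (\ref{E:mixed}) the integrand vanishes unless both $b$ and $1/(2b)$ are in $\oo_v$, that is, unless $g_v\in N(F_v)SL_2(\oo_v)$. This set has volume $1$ modulo $N(F_v)$, and the integrand is right $SL_2(\oo_v)$-invariant. Again the places outside $S$ may be dropped.
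\end{proof}

\section{The distributions on $F_S$}\label{S:local}

Let $\tpi=\Theta(\pi,\psi)$, and let $\varphi$ and $\tph$ be as in Lemma~\ref{L:test}. Fix $f_1,f_2\in C_c^\infty(F_S)$, with $f_1$ supported in $U$. For $f\in C_c^\infty(F_S)$ put $\Phi(x,y,z)=f_1(x)f_2(y)f(z)$ and
$$I(f)=d_\pi^2\,(\varphi,\theta_\Phi^*\tph),\qquad J(f)=d_\tpi^2\,(\theta_\Phi\varphi,\tph).$$

The product $\omega_1(g)f_1(1)\,\overline{\tW_\tph(g)}$ is a continuous function on $N(F_S)\backslash SL_2(F_S)$. We write it as $B(p,r)$, where $(p,r)$ is the bottom row of $g$. In particular
\begin{equation}\label{E:B}
B(0,1/b)=\gamma(b)|b|^{1/2}f_1(b)\,\overline{\tW_\tph(t(b))}.
\end{equation}
The function $B$ is bounded. Indeed, $\tW_\tph$ is bounded because $\tph$ is. For $g=\tn(x)t(b)k$ with $k$ in a maximal compact subgroup, we have $|\omega_1(g)f_1(1)|=|b|^{1/2}|\omega_1(k)f_1(b)|$, and $\omega_1(k)f_1$ stays in a compact set of Schwartz functions.

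As $W_\varphi(\ua)$ has compact support in $F_S^*$, the function $W_\varphi(\ua)\hat f_2(ar/2)$ is integrable for $d^*a\,dr$. We may therefore define
\begin{equation}\label{E:Lambda}
\Lambda=\int_{F_S^*}\int_{F_S^*}B(0,r)\,W_\varphi(\ua)\,\hat f_2(ar/2)\,d^*a\,dr.
\end{equation}

\subsection{The distribution $I$}

\begin{proposition}\label{P:I}
There is a continuous function $i$ on $F_S$ such that $I(f)=\int f(z)i(z)\,dz$ and $i(0)=\Lambda$.
\end{proposition}

\begin{proof}
Since $\ua^{-1}(x,y,z)\ua=(x,y/a,az)$, formula (\ref{E:mixed}) gives
$$(\omega(g,\ua)\Phi)^\wedge(1;0,\tfrac12)=|a|\,\omega_1(g)f_1(1)\,f(ap/2)\,\hat f_2(ar/2).$$
By (\ref{E:K1}) and Proposition~\ref{P:down},
$$I(f)=\int_{F_S^*}W_\varphi(\ua)\int_{F_S^*}\int_{F_S}|a|\,B(p,r)f(ap/2)\hat f_2(ar/2)\,dp\,dr\,d^*a.$$
The substitution $z=ap/2$ shows that $I$ has the density
$$i(z)=\int_{F_S^*}\int_{F_S^*}B(2z/a,r)\,W_\varphi(\ua)\,\hat f_2(ar/2)\,d^*a\,dr.$$
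Because $B$ is bounded and continuous, Fubini's theorem applies, and $i$ is continuous by dominated convergence. Its value at $0$ is (\ref{E:Lambda}).
\end{proof}

\subsection{The distribution $J$}

\begin{proposition}\label{P:J}
There is a continuous function $j$ on $F_S$ such that $J(f)=\int f(z)j(z)\,dz$ and $j(0)=L^S(\pi,1/2)\,\Lambda$.
\end{proposition}

\begin{proof}
By (\ref{E:K3}), Proposition~\ref{P:up} and (\ref{E:measures}),
$$J(f)=\int_U\gamma(b)|b|^{3/2}\,\overline{\tW_\tph(t(b))}\int_{F_S}\int_{F_S}\Phi(b\,h^{-1}X_0h)\,Z(\pi(h)\varphi)\,dc\,du\,d^*b,$$
where $h=\bar n(c)n(u)$. Substitute $z=-2bc$. Then $dc=|b|^{-1}dz$ and
$$b\,h^{-1}X_0h=n(u)^{-1}(b,0,z)\,n(u)=\big(b-uz,\;u(2b-uz),\;z\big).$$
So $J$ has the density
\begin{multline*}
j(z)=\int_U\int_{F_S}\gamma(b)|b|^{1/2}\,\overline{\tW_\tph(t(b))}\;f_1(b-uz)\,f_2\big(u(2b-uz)\big)\\
\times Z\big(\pi(\bar n(-\tfrac{z}{2b})n(u))\varphi\big)\,du\,d^*b.
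\end{multline*}
The integrand is continuous in $(b,u,z)$. Where it is nonzero, $2b-uz=b+(b-uz)$ lies in $U+U$, which is a compact subset of $F_S^*$ by (\ref{E:U}). The factor $f_2$ then confines $u$ to a compact set independent of $b$ and $z$. This justifies the interchange of integrals and shows that $j$ is continuous.

Now put $z=0$, and use (\ref{E:B}) and then (\ref{E:Hecke}):
\begin{align*}
j(0)&=\int_{F_S^*}B(0,1/b)\int_{F_S}f_2(2bu)\,Z(\pi(n(u))\varphi)\,du\,d^*b\\
&=L^S(\pi,1/2)\int_{F_S^*}B(0,1/b)\int_{F_S^*}W_\varphi(\ua)\,\hat f_2\big(\tfrac{a}{2b}\big)\,d^*a\;|b|^{-1}d^*b.
\end{align*}
With $r=1/b$ we have $dr=|b|^{-1}d^*b$, so the last double integral is $\Lambda$.
\end{proof}

\section{Proof of the main result}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We first reduce to $D=1$. As $\psi$ and $\psi^D$ are unramified outside $S$, the element $D$ is a unit outside $S$, and $|D|=1$. Thus $\psi$ and $\psi^D$ define the same measures on $F_S$ and on $\A$. The $\psi^D$-Whittaker function of $\varphi$ is $W_\varphi(\underline{D}h)$. For $\varphi\in V_\pi^S$, passing to it only translates the variable $a$ in (\ref{E:K1}), so $d_\pi(S,\psi^D)=d_\pi(S,\psi)$. We may therefore rename $\psi^D$ as $\psi$.

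Next we check (\ref{E:generic}). The local $L$-factors of $\pi$ are finite at $1/2$, so $L^S(\pi,1/2)\neq0$. Choose $\varphi$ as in Lemma~\ref{L:test}(1). By (\ref{E:Hecke}) we have $Z(\varphi)\ne0$. The map $h\mapsto h^{-1}X_0h$ is a homeomorphism of $T(F_S)\backslash G(F_S)$ onto the quadric $Q=1$. So if $\Phi$ is a nonnegative bump function at $X_0$ with small support, Proposition~\ref{P:up} gives $\tW_{\theta_\Phi\varphi}(e)\neq0$. We can now choose $\tph$ as in Lemma~\ref{L:test}(2).

The adjointness (\ref{E:adjoint}) says that $d_\tpi^2\,I(f)=d_\pi^2\,J(f)$ for all $f$. Hence the continuous functions $d_\tpi^2\,i$ and $d_\pi^2\,j$ are equal. Evaluating at $0$ by Propositions \ref{P:I} and \ref{P:J}, we get
\begin{equation}\label{E:last}
d_\tpi^2\,\Lambda=d_\pi^2\,L^S(\pi,1/2)\,\Lambda .
\end{equation}

It remains to choose $f_1$ and $f_2$ with $\Lambda\neq0$. By (\ref{E:B}) and (\ref{E:Lambda}), $\Lambda=\int_Uf_1(b)\lambda(b)\,d^*b$, where
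$$\lambda(b)=\gamma(b)|b|^{-1/2}\,\overline{\tW_\tph(t(b))}\int_{F_S^*}W_\varphi(\ua)\,\hat f_2\big(\tfrac{a}{2b}\big)\,d^*a$$
is continuous and independent of $f_1$. Let $f_2$ be nonnegative with integral $1$. As its support shrinks to $0$, $\hat f_2$ tends to $1$ uniformly on compact sets, and $\lambda(1)$ tends to $\int W_\varphi(\ua)\,d^*a>0$. Fix $f_2$ with $\lambda(1)\ne0$. Then $\Lambda\neq0$ for some $f_1$ supported in $U$, and (\ref{E:last}) gives (\ref{E:main}).
\end{proof}

\begin{thebibliography}{BM3}

\bibitem[BM1]{BM1} E.~M. Baruch and Z. Mao, \emph{Bessel identities in the Waldspurger correspondence over a $p$-adic field}, Amer. J. Math. 125 (2003), 225--288.

\bibitem[BM2]{BM2} E.~M. Baruch and Z. Mao, \emph{Bessel identities in the Waldspurger correspondence over the real numbers}, Israel J. Math. 145 (2005), 1--81.

\bibitem[BM3]{BM3} E.~M. Baruch and Z. Mao, \emph{Central value of automorphic $L$-functions}, Geom. Funct. Anal. 17 (2007), 333--384; arXiv:math/0301115.

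\bibitem[CQ1]{CQ1} J. Chai and Z. Qi, \emph{On the Waldspurger formula and the metaplectic Ramanujan conjecture over number fields}, J. Funct. Anal. 277 (2019), 3757--3782; arXiv:1808.05398.

\bibitem[CQ2]{CQ2} J. Chai and Z. Qi, \emph{Bessel identities in the Waldspurger correspondence over the complex numbers}, Israel J. Math. 235 (2020), 439--463.

\bibitem[GW]{GW} W.~T. Gan and X. Wan, \emph{Relative character identities and theta correspondence}, arXiv:1905.13502.

\bibitem[J]{J} H. Jacquet, \emph{On the nonvanishing of some $L$-functions}, Proc. Indian Acad. Sci. Math. Sci. 97 (1987), 117--155.

\bibitem[JL]{JL} H. Jacquet and R.~P. Langlands, \emph{Automorphic forms on $GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[KS]{KS} S. Katok and P. Sarnak, \emph{Heegner points, cycles and Maass forms}, Israel J. Math. 84 (1993), 193--227.

\bibitem[K]{K} W. Kohnen, \emph{Fourier coefficients of modular forms of half-integral weight}, Math. Ann. 271 (1985), 237--268.

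\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular forms at the center of the critical strip}, Invent. Math. 64 (1981), 175--198.

\bibitem[LM]{LM} E. Lapid and Z. Mao, \emph{On an analogue of the Ichino--Ikeda conjecture for Whittaker coefficients on the metaplectic group}, Algebra Number Theory 11 (2017), 713--765.

\bibitem[N]{N} S. Niwa, \emph{Modular forms of half integral weight and the integral of certain theta-functions}, Nagoya Math. J. 56 (1975), 147--161.

\bibitem[PS]{PS} I. Piatetski-Shapiro, \emph{Work of Waldspurger}, in Lie group representations II, Lecture Notes in Math. 1041, Springer, 1984, 280--302.

\bibitem[Q]{Q} Y. Qiu, \emph{The Whittaker period formula on metaplectic $SL_2$}, Trans. Amer. Math. Soc. 371 (2019), 1083--1117; arXiv:1308.2353.

\bibitem[Sh]{Sh} T. Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. 58 (1975), 83--126.

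\bibitem[St]{St} R. Strathausen, \emph{Vector valued Katok--Sarnak formulas}, arXiv:2610.41298.

\bibitem[W1]{W1} J.-L. Waldspurger, \emph{Correspondance de Shimura}, J. Math. Pures Appl. 59 (1980), 1--132.

\bibitem[W2]{W2} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des formes modulaires de poids demi-entier}, J. Math. Pures Appl. 60 (1981), 375--484.

\bibitem[W3]{W3} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. 3 (1991), 219--307.

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

\end{thebibliography}
\end{document}
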